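\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed,hyperref}
\newtheorem{Theorem}{Theorem}
\newtheorem{Assumption}{Assumption}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Example}{Example}
\newcommand{\R}{\mathbb R}\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathbb X}\newcommand{\hS}{\hat\Sigma}\newcommand{\hs}{\hat\sigma}
\newcommand{\cB}{\mathcal B}\newcommand{\cV}{\mathcal V}\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}\newcommand{\ii}{\mathrm i}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}

\title{Sharp convergence rates for monotone spectral methods\\ at every noise level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

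\begin{abstract}
We give one explicit rate that describes the excess risk of all monotone spectral methods in
linear regression with independent sub-Gaussian coordinates. The upper and lower bounds hold in
probability, for every signal and every noise level including zero, and have no remainder term.
They match up to constants and a dilation of the filter, which cannot be avoided and can be taken
arbitrarily close to one in the well-regularized regime. The filter needs no regularity and the
covariance no spectral gap. The whole regularization path is covered, outside a window around the
interpolation threshold where the formula is false. It follows that principal component regression
dominates the other monotone methods at every signal-to-noise ratio, and that all of them saturate
when the noise is small.
\end{abstract}

\section{Introduction}

We observe $y=\X\beta^*+\xi$. The rows $X_1,\dots,X_N$ of $\X$ are independent copies of a random
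vector $X\in\R^p$, and $\xi\sim\mathcal N(0,\sigma_\xi^2I_N)$ is independent of $\X$, with
$\sigma_\xi\ge0$. Write $\Sigma=\E X\otimes X=\sum_j\sigma_je_j\otimes e_j$ with
$\sigma_1\ge\dots\ge\sigma_p>0$, and put $\hS=\X^\top\X/N$, $\beta_j=\ip{\beta^*}{e_j}$ and
$\|v\|_S=\|S^{1/2}v\|_2$ for $S\succeq0$. We study the error $\|\hat\beta-\beta^*\|_\Sigma$ of the
following estimators on a given problem $(\Sigma,\beta^*,\sigma_\xi)$.

\begin{Definition}[Spectral method]
Given a residual function $\psi:[0,\infty)\to\R$ with $\psi(0)=1$, let $\varphi(x)=(1-\psi(x))/x$
for $x>0$ be its filter function. The associated spectral method is
$\hat\beta=N^{-1}\varphi(\hS)\X^\top y$; the value $\varphi(0)$ plays no role.
\end{Definition}

\begin{Assumption}\label{a:filter}
The function $\psi$ is non-increasing with values in $[0,1]$. For some $t\in(0,\infty]$ and
$C_1\ge2$, we have $\psi(x)\ge1/C_1$ and $\varphi(x)\le C_1\varphi(x')$ for all $x,x'\in(0,1/t)$.
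\end{Assumption}

The second sentence is void for $t=\infty$, so every monotone method is allowed.

\begin{Example}
Assumption~\ref{a:filter} holds with $C_1=4$ for ridge regression, $\psi(x)=1/(1+tx)$; for gradient
flow, $\psi(x)=e^{-tx}$; for $m\ge2$ steps of gradient descent of size $t/m\le1/\|\hS\|_{\rm op}$,
$\psi(x)=(1-tx/m)_+^m$; for principal component regression (PCR), $\psi=\one_{[0,1/t)}$; and, with
$t=\infty$, for minimum norm least squares, $\psi=\one_{\{0\}}$.
\end{Example}

Sharp problem-dependent rates were first found for ridge regression and the minimum norm
interpolant \cite{BLLT,TB,CM,GLS}. For analytic filters they were obtained under power decay in
\cite{LGSL}, and for general spectra by Lecu\'e, Li and Shang \cite{LLS}, our starting point. Let
$J$ index the eigenvalues above $b/t$. Under the conditions
$\square^2N\gtrsim\Tr\Sigma(\Sigma+1/t)^{-1}$ and $\square\lesssim1/\log(et)$, they show that the
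error is of order
\begin{equation}\label{e:LLS}
\|\psi(\Sigma)\beta^*_J\|_\Sigma+\|\beta^*_{J^c}\|_\Sigma
+\sigma_\xi\sqrt{\frac{|J|+t^2\Tr\Sigma_{J^c}^2}{N}}
\quad\text{up to the remainder}\quad\frac{\square}{t}\|\beta^*_J\|_{\Sigma^{-1}} .
\end{equation}
Their bounds match only when the remainder is negligible. For PCR they give an upper bound under a
gap condition (see also \cite{HW}) and leave the lower bound open.

The closest later work is by Kim, Fu, Bartlett, Lee and Wu \cite{KFBLW}, who build on \cite{WBKLY}.
They prove bounds for general filters. For gradient descent these match when the signal-to-noise
ratio is bounded and the estimation dimension is a small fraction of $N$. For PCR they prove an
upper bound and, for Gaussian design, a lower bound, stated at two nearby thresholds. They also
show that PCR dominates all monotone filters for Gaussian design and bounded signal-to-noise ratio.
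These lower bounds are in expectation and assume symmetric coordinates. In another direction, Cheng
\cite{Cheng} obtains deterministic equivalents, which identify the leading constant, for analytic
filters at the bulk scale under a spectral stability condition.

\begin{framed}\centering
Our objective is a single remainder-free rate that bounds $\|\hat\beta-\beta^*\|_\Sigma$ from above
and from below, in probability, for all monotone methods, all signals and all noise levels.
\end{framed}

\subsection{Structure of this paper and Notation}
Section~\ref{s:fsd} outlines the method, Section~\ref{s:main} states the results and
Section~\ref{s:order} applies them. The proofs start in Section~\ref{s:up}.

For $L\subset[p]$, $P_L$ is the projection onto $V_L=\operatorname{span}(e_j:j\in L)$, $v_L=P_Lv$
and $\Sigma_L=P_L\Sigma P_L$. Scalars stand for multiples of the identity. The constants $c,C,N_0$,
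and those hidden in $\lesssim$ and $\asymp$, depend only on the parameters
$\kappa,\gamma,K,C_1,\eta$ of the statement at hand. They never depend on $N$, $p$, $t$, $\Sigma$,
$\beta^*$, $\sigma_\xi$, or otherwise on $\psi$. We write $O(\eta)$ for an absolute multiple of
$\eta$.

\section{The Feature Space Decomposition at all scales}\label{s:fsd}

The Feature Space Decomposition of \cite{GLS,LLS} splits $\R^p$ once, into an estimated part and a
part that absorbs noise. We use one splitting for each level of $\psi$:
\begin{equation}\label{e:cake}
\psi^2=\int_0^1\one_{I_\rho}\,d\rho,\qquad I_\rho=\{x\ge0:\psi(x)^2>\rho\},\qquad
s_\rho=\sup I_\rho .
\end{equation}
Each $\one_{I_\rho}$ is the residual function of a PCR. The squared bias
$\|\psi(\hS)\beta^*\|_\Sigma^2$ is not additive over these layers, because $\Sigma$ and $\hS$ do not
commute. Our main step, Proposition~\ref{p:reduce}, shows that it is additive up to constants: apart
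from a term that does not depend on $\psi$, the norm $\|\cdot\|_\Sigma$ may be replaced by
$\|\cdot\|_{\hS+\mu}$ for a suitable $\mu$. Each layer is then treated with its own splitting. We
never perturb $\psi$ itself, which is why it needs no regularity.

For a single layer we use two classical tools: the series solution of Sylvester's equation
\cite[Chapter~VII]{Bhatia} and the Fourier representation of divided differences \cite{AP}. Matrix
divided differences were brought to this problem in \cite{KFBLW}.

\section{Main Results}\label{s:main}

\begin{Assumption}\label{a:design}
The variables $\ip X{e_j}/\sqrt{\sigma_j}$, $j\in[p]$, are independent and centered, with
sub-Gaussian norm at most $\kappa$.
\end{Assumption}

\begin{Definition}\label{d:rate}
For $\lambda\ge0$ let $d_m(\lambda)=\sum_j\sigma_j^m/(\sigma_j+\lambda)^m$, and let
$\lambda_*=\min\{\lambda\ge0:d_1(\lambda)\le N\}$. Set
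\begin{align*}
\cB^2(\psi)&=\|\psi(\Sigma)\beta^*\|_\Sigma^2+\|\lambda_*(\Sigma+\lambda_*)^{-1}\beta^*\|_\Sigma^2
+\frac1N\sum_{j<i}\frac{\sigma_j\beta_j^2}{(\sigma_j+\lambda_*)^2}\,\sigma_i^2\psi(\sigma_i)^2,\\
\cV^2(\psi)&=\frac{\sigma_\xi^2}{N}\sum_j\frac{\sigma_j^2}{(\sigma_j+\lambda_*)^2}
\big(1-\psi(\sigma_j+\lambda_*)\big)^2 .
\end{align*}
For $K>1$, put $r_K^+=\cB(\psi(\cdot/K))+\cV(\psi(K\cdot))$ and
$r_K^-=\cB(\psi(K\cdot))+\cV(\psi(\cdot/K))$.
\end{Definition}

The number $\lambda_*$ is the effective regularization of the minimum norm interpolant \cite{CM}.
The terms of $\cB^2$ are the population bias, a floor common to all methods, and the leakage of
signal from each direction $e_j$ into the weaker directions $e_i$ that the method does not fit. We
work in a general regime or in a well-regularized one:
\begin{align}
&d_2(\lambda_*+c_0/t)\le(1-\gamma)N,\tag{G}\label{G}\\
&t<\infty\quad\text{and}\quad d_1(1/t)\le c_0N.\tag{W}\label{W}
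\end{align}

\begin{Theorem}[Main result -- upper bound]\label{t:up}
Grant Assumptions~\ref{a:filter} and~\ref{a:design}. For every $\gamma\in(0,1)$ there are $K>1$ and
$c_0>0$, depending only on $(\kappa,\gamma)$, such that under \eqref{G}, for $N\ge N_0$ and $u\ge1$,
with probability at least $1-2e^{-u}-e^{-cN}$,
\[ \|\hat\beta-\beta^*\|_\Sigma\le C\sqrt u\;r_K^+ .\]
For every prescribed $K>1$, the same holds under \eqref{W} with $c_0=c_0(\kappa,K)$.
\end{Theorem}

\begin{Theorem}[Main result -- lower bound]\label{t:low}
Grant Assumptions~\ref{a:filter} and~\ref{a:design}. For all $\gamma,\eta\in(0,1)$ there are $K>1$
and $c_0>0$, depending only on $(\kappa,\gamma,\eta)$, such that under \eqref{G}, for $N\ge N_0$,
with probability at least $1-\eta$,
\[ \|\hat\beta-\beta^*\|_\Sigma\ge c\;r_K^- .\]
For every prescribed $K>1$, the same holds under \eqref{W} with $c_0=c_0(\kappa,K,\eta)$.
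\end{Theorem}

Condition \eqref{W} is the sample size condition of \cite{LLS} without its logarithm. Condition
\eqref{G} only keeps us away from the interpolation threshold. With $t=\infty$ it reads
$d_2(\lambda_*)\le(1-\gamma)N$ and does not involve the method, so the theorems then apply to
\emph{every} monotone filter. This is the case when $p\le(1-\gamma)N$, when $\Sigma=I_p$ and
$p\ge N/(1-\gamma)$, and, for some $\gamma$, under power decay with $p\ge2N$.

\begin{Corollary}[Gradient flow]\label{c:gf}
Grant Assumption~\ref{a:design}, let $\psi(x)=e^{-tx}$, and set
\[
r(t)^2=\|e^{-t\Sigma}\beta^*\|_\Sigma^2+\sum_j\frac{\sigma_j\beta_j^2}{(\sigma_j+\lambda_*)^2}
\Big(\lambda_*^2+\frac1N\sum_{i>j}\sigma_i^2e^{-2t\sigma_i}\Big)
+\frac{\sigma_\xi^2}Nd_2(\lambda_*+1/t).
\]
If $d_2(\lambda_*+1/t)\le(1-\gamma)N$ and $N\ge N_0$, then
$c\,r(Kt)\le\|\hat\beta-\beta^*\|_\Sigma\le C\,r(t/K)$ with probability at least $1-\eta$, where
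$K=K(\kappa,\gamma,\eta)$.
\end{Corollary}

Indeed, Assumption~\ref{a:filter} holds with $c_0t$ in place of $t$ and $C_1=2e^{1/c_0}$, and
$\varphi(x)\asymp1/(x+1/t)$. The next statement shows that the dilation, condition \eqref{G} and the
independence of the coordinates are all needed.

\begin{Proposition}\label{p:sharp}
Let $\sigma_\xi=0$.
\begin{enumerate}
\item For gradient flow with $p=1$ and Gaussian design, no deterministic quantity is equivalent to
the error up to constants, with probability bounded below, uniformly in $t$ and $N$.
\item For gradient flow with Gaussian design and $\Sigma=I_N$, the bound of Theorem~\ref{t:up} fails
for every choice of $K$ and $C$, for some $t$ and all large $N$.
\item There are two sub-Gaussian designs with the same $\Sigma$, and a signal, for which the same
PCR has error $0$ and error of order $N^{-1/2}$ respectively.
\end{enumerate}
\end{Proposition}

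The upper bound of \cite{LLS} allows dependent coordinates. By item 3, no rate depending only on
$(\Sigma,\beta^*,\sigma_\xi)$ is sharp in that generality, but the remainder can be reduced.

\begin{Theorem}[Dependent coordinates]\label{t:dep}
Suppose only that $\ip Xv$ has sub-Gaussian norm at most $\kappa\|v\|_\Sigma$ for all $v$. Let
$\psi(x)=F(1/(1+tx))$ with $F(1)=1$ and $\|F\|_{C^2[0,1]}\le C_1$. There is $c_0(\kappa)>0$ such
that under \eqref{W}, for $N\ge N_0$ and $1\le u\le N$, with probability at least
$1-2e^{-u}-e^{-cN}$,
\[
\|\hat\beta-\beta^*+\psi(\Sigma)\beta^*\|_\Sigma\le C\sqrt u\Big[\sigma_\xi\sqrt{\tfrac{d_2(1/t)}N}
+\Big(t\lambda_*+\sqrt{\tfrac{d_2(1/t)}N}\Big)\|(1+t\Sigma)^{-1}\beta^*\|_\Sigma\Big].
\]
\end{Theorem}

This covers ridge regression, gradient flow and gradient descent. Since $t\lambda_*\le d_1(1/t)/N$,
the factor that replaces $\square$ in \eqref{e:LLS} is at most of order $\sqrt{d_1(1/t)/N}$, the
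smallest value allowed there, and can be much smaller.

\paragraph{Contribution to the understanding of spectral methods.}
For PCR, the floor and the leakage together correspond to the coefficient
$(\Tr\Sigma_{J^c}/N)^2+\Tr\Sigma_{J^c}^2/N$ found in \cite{KFBLW}, and our dilation corresponds to
their two thresholds. Theorems~\ref{t:up} and~\ref{t:low} go further in four ways.
\begin{enumerate}
\item One formula matches on both sides for all monotone filters.
\item It does so at every noise level. This requires the weights $\psi(\sigma_i)^2$ in the leakage,
which the variance hides when the signal-to-noise ratio is bounded.
\item The lower bound holds in probability for a fixed signal, with no symmetry or Gaussianity of
the design.
\item The effective dimension $d_2$ may be as large as $(1-\gamma)N$.
\end{enumerate}

\section{Pre-order of Spectral Algorithms and Saturation Effect}\label{s:order}

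Two methods can be compared on the same sample, with no dilation. Let
$\mathcal R(\psi)=\E_\xi\|\hat\beta-\beta^*\|_\Sigma^2$.

\begin{Corollary}[Pre-order]\label{c:order}
Under the hypotheses of Theorem~\ref{t:low}, the following holds with probability at least $1-\eta$,
simultaneously for all $\psi_A,\psi_B$ satisfying Assumption~\ref{a:filter} with the given
$(t,C_1)$. If $\psi_A\le\Lambda\psi_B$ and $1-\psi_A\le\Lambda(1-\psi_B)$ for some $\Lambda\ge1$,
then $\mathcal R(\psi_A)\le C\Lambda^2\mathcal R(\psi_B)$. In particular, the PCR with residual
function $\one\{\psi\ge1/C_1\}$ has risk at most $C\mathcal R(\psi)$.
\end{Corollary}

Thus the dominance theorem of \cite{KFBLW} extends, under \eqref{G}, to non-Gaussian designs and to
all signal-to-noise ratios. (Their theorem needs no condition like \eqref{G}.) The leakage also
produces a saturation effect that no monotone method escapes, even with infinite qualification.

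\begin{Corollary}[Saturation at low noise]\label{c:sat}
Grant Assumption~\ref{a:design}. Let $p\ge2N$, $\sigma_j=j^{-\alpha}$ and
$\sigma_j\beta_j^2=j^{-1-\alpha s}$ with $\alpha>1$ and $s>2$, and let $0\le\sigma_\xi\le1$. Put
\[
\Delta=\Big(\frac{\sigma_\xi^2}N\Big)^{\frac{\alpha s}{1+\alpha s}}
+\frac{\sigma_\xi^{2-1/\alpha}}N+N^{-2\alpha}.
\]
For $N\ge N_0$, each monotone method has $\|\hat\beta-\beta^*\|_\Sigma^2\ge c\Delta$ with probability
at least $1-\eta$. Suitably stopped gradient flow has $\|\hat\beta-\beta^*\|_\Sigma^2\le C\Delta$
with the same probability. The constants depend on $(\kappa,\alpha,s,\eta)$.
\end{Corollary}

The first term is the classical rate. Saturation without noise was identified in \cite{VPY}. The
middle term dominates for $N^{-\alpha}\le\sigma_\xi\le N^{-\alpha/(1+\alpha(s-2))}$, where extra
smoothness brings no gain.

\section{Conclusions and Future Work}

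Away from the interpolation threshold, the risk of a monotone method is given by
Definition~\ref{d:rate}. We do not obtain a formula in the window where $d_2(\lambda_*+1/t)/N$ tends
to one; Proposition~\ref{p:sharp} shows that it must be a different one. Our lower bound holds at
any fixed confidence level, with constants that depend on this level, whereas the lower bound of
\cite{LLS}, with its remainder, has exponential confidence. Momentum methods, whose residual
functions change sign, and kernel designs are not covered by Theorems~\ref{t:up} and~\ref{t:low}.

\section{Proof of the upper bound in Theorem~\ref{t:up}}\label{s:up}

The set-up below serves for both theorems; for Theorem~\ref{t:up}, take $\eta=1/2$. The standard
facts (F1)--(F5) are stated in Section~\ref{s:aux}. Put $\lambda=1/t$,
$\zeta_j=\X e_j/\sqrt{\sigma_j}\in\R^N$ and $\tau_j=\sigma_j/(\sigma_j+\lambda_*)$. Let
$(\hs_l,\hat e_l)$ be the eigenpairs of $\hS$ in decreasing order. We have
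\begin{equation}\label{e:dec}
\hat\beta-\beta^*=-w+N^{-1}\varphi(\hS)\X^\top\xi,\qquad
\mathcal R(\psi)=\|w\|_\Sigma^2+\sigma_\xi^2W/N,
\end{equation}
where $w=\psi(\hS)\beta^*$ and $W=\Tr\big(\Sigma\hS\varphi(\hS)^2\big)$.

\subsection{The scale $\mu$ and the event $\Omega$}

For $\mu\ge0$ and $q>1$, consider the inequalities
\begin{equation}\label{e:iso}
q^{-1}(\Sigma+\mu)\preceq\hS+\mu\preceq q(\Sigma+\mu),\qquad
\hS-\tfrac1NX_n\otimes X_n+\mu\succeq(2q)^{-1}(\Sigma+\mu)\quad(n\le N).
\end{equation}

\begin{Lemma}\label{l:iso}
Let $N\ge N_0$. Each of the following conclusions holds with probability at least $1-e^{-cN}$.
\begin{enumerate}
\item[(i)] There are $q>1$ and $c_1\in(0,1]$, depending on $(\kappa,\gamma)$, such that
\eqref{e:iso} holds if $d_1(\mu)\le N$ and $d_2(\mu)\le(1-\gamma)N$. If also $\mu=\lambda_*>0$, then
$\sum_j\tau_j\zeta_j\otimes\zeta_j\succeq c_1N$.
\item[(ii)] For every $q>1$ there is $M=M(\kappa,q)\ge4$ such that \eqref{e:iso} holds if
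$d_1(\mu)\le2N/M$.
\end{enumerate}
\end{Lemma}

The proof is in Section~\ref{s:aux}. We will use twice the elementary bound
\begin{equation}\label{e:count}
d_2(\nu)\le(1-\gamma)N\ \Longrightarrow\
\#\{j:\sigma_j>4\nu/\gamma\}\le(1+\gamma/4)^2(1-\gamma)N\le(1-\gamma/2)N .
\end{equation}

\paragraph{Choice of the constants.}
Fix $h\in C_c^\infty(\R)$ with $h=0$ on $(-\infty,1/2]$, $h'>0$ on $(1/2,1]$ and $h(1)=1$. Write
$h[\cdot,\cdot]$ for its divided difference and set
$a_K=\frac12\min\{h[y,y']:\frac K{K+1}\le y\le1,\ 0\le y'\le1\}$. This number is positive and
non-decreasing in $K$. For a small absolute constant $c_2$, we require
\begin{equation}\label{e:const}
q^{-1}-K_0^{-1}\ge K^{-1/2},\qquad \omega:=(q-1)\sqrt{2q/K}\le c_2a_K\eta^2 .
\end{equation}
Under \eqref{G}, take $q,c_1$ from Lemma~\ref{l:iso}(i) applied with $\gamma/4$, then $M=4/\gamma$,
$K_0=2q$, and $K\ge4q^2/c_1$ large enough. Under \eqref{W}, $K$ is given; take $q$ close to $1$,
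$K_0$ large, $M$ from Lemma~\ref{l:iso}(ii), and $\gamma=1/2$. Finally put $K_1=2MKK_0$ and
$\lambda'=\lambda/K_1$. Let $c_0=\gamma^2/(32K_1)$ under \eqref{G} and $c_0=1/(2MK_1)$ under
\eqref{W}.

\paragraph{Choice of $\mu$.}
\emph{Case (a): either \eqref{W} holds, or \eqref{G} holds with $\lambda>0$ and
$\lambda_*\le\gamma\lambda'/8$.} Set $J=\{j:\sigma_j>\lambda'\}$ and $\mu=M\Tr\Sigma_{J^c}/N$, so
that $d_1(\mu)\le|J|+N/M$. Under \eqref{G}, $\lambda_*+c_0\lambda\le\gamma\lambda'/4$, so
$|J|\le(1-\gamma/2)N$ by \eqref{e:count}. Under \eqref{W},
$d_1(\lambda')\le K_1d_1(\lambda)\le N/(2M)$, so $|J|\le N/M$. In both situations
$\lambda_*\le\lambda'$. Hence $\Tr\Sigma_{J^c}\le2\lambda'd_1(\lambda')\le2\lambda'N$, that is,
$KK_0\mu\le\lambda$.

\emph{Case (b): otherwise.} Set $\mu=\lambda_*$. Here $c_0\lambda\le\gamma\lambda_*/4$, so
$d_2(\mu)\le(1+\gamma/4)^2(1-\gamma)N\le(1-\gamma/2)N$.

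In both cases $d_1(\mu)\le N$, $d_2(\mu)\le(1-\gamma/4)N$ and $\lambda_*\le\mu$. Put
$s_0=KK_0\mu$. Let $\Omega$ be the event that \eqref{e:iso} holds, together with the last
conclusion of Lemma~\ref{l:iso}(i) in case (b) with $\mu>0$. Then $\PP(\Omega)\ge1-e^{-cN}$.

On $\Omega$, \eqref{e:iso} also holds with any $\nu\ge\mu$ in place of $\mu$, and
$q^{-1}\le(\hs_l+\mu)/(\sigma_l+\mu)\le q$ for all $l$. By \eqref{e:const},
\begin{equation}\label{e:cone}
x\ge K_0\mu\ \text{ and }\ x\le q(x'+\mu)\quad\Longrightarrow\quad x'\ge x/\sqrt K .
\end{equation}
So, for a unit vector $v$, the numbers $\|v\|_\Sigma^2$ and $\|v\|_{\hS}^2$ are within a factor
$\sqrt K$ once one of them is at least $K_0\mu$. In case (a), Assumption~\ref{a:filter} gives
$\varphi(x)\le2C_1/(x+\lambda)$. In case (b), $\sigma_j\ge\mu\tau_j$ shows that the nonzero $\hs_l$
are at least $c_1\mu$. Therefore, on $\Omega$,
\begin{equation}\label{e:phi}
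\varphi(\hs_l)\lesssim1/(\hs_l+\mu)\qquad\text{whenever }\hs_l>0 .
\end{equation}

\paragraph{The floor.}
Let $\Phi=\|\mu(\Sigma+\mu)^{-1}\beta^*\|_\Sigma$. We claim that
\begin{equation}\label{e:Phi}
\|\lambda_*(\Sigma+\lambda_*)^{-1}\beta^*\|_\Sigma\le\Phi\lesssim\cB(\psi).
\end{equation}
Only the second inequality in case (a) needs an argument. At most $2N$ eigenvalues exceed
$\lambda_*$, and the others sum to at most $2N\lambda_*$. By Cauchy--Schwarz,
\begin{equation}\label{e:trace}
\Tr\Sigma_{J^c}/N\le2\lambda_*+(2\Tr\Sigma_{J^c}^2/N)^{1/2}.
\end{equation}
Now $\Phi^2\le\|\beta^*_{J^c}\|_\Sigma^2+\mu^2\|\beta_J^*\|_{\Sigma^{-1}}^2$. Since
$\psi(\sigma_i)\ge1/C_1$ on $J^c$ and $\sigma_j\ge\lambda_*$ on $J$, the claim follows.

\subsection{Control of the variance}

\begin{Lemma}\label{l:ridge}
Let $\nu\ge\mu$, $\nu>0$ and $W_\nu=\Tr\big(\Sigma\hS(\hS+\nu)^{-2}\big)$. With probability at least
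$1-e^{-cN}$, $W_\nu\asymp d_2(\nu)$.
\end{Lemma}

The proof is in Section~\ref{s:aux}.

\begin{Proposition}\label{p:var}
With probability at least $1-e^{-cN}$,
$\cV^2(\psi(\cdot/K))\lesssim\sigma_\xi^2W/N\lesssim\cV^2(\psi(K\cdot))$.
\end{Proposition}

\begin{proof}
The function $\chi=(1-\psi)^2$ is non-decreasing, and
$W=\sum_{\hs_l>0}\chi(\hs_l)\|\hat e_l\|_\Sigma^2/\hs_l$. With
$T_k=\sum_j\tau_j^2\chi(k(\sigma_j+\lambda_*))$, we must show $T_{1/K}\lesssim W\lesssim T_K$. Recall
that $\|\hat e_l\|_\Sigma^2\asymp\hs_l$ when $\hs_l\ge K_0\mu$.

\emph{Case (a).} Let $\varphi_0=\inf_{(0,\lambda)}\varphi$. Then
$\chi(x)\ge\varphi_0^2\min(x,\lambda)^2$ for all $x$, and $\chi(x)\le C_1^2\varphi_0^2x^2$ for
$x<\lambda$. By Lemma~\ref{l:ridge} with $\nu=\lambda$,
\[ W\asymp\varphi_0^2\lambda^2d_2(\lambda)+\sum_{\hs_l\ge\lambda}\chi(\hs_l). \]
The first term is at most $T_K$ because $\lambda_*\le\lambda$. If $\hs_l\ge\lambda$, then
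$\sigma_l\ge\hs_l/K\ge\lambda_*$ by \eqref{e:cone}, so the second term is at most $4T_K$.
Conversely, the indices with $\sigma_j+\lambda_*<K\lambda$ contribute
$\lesssim\varphi_0^2\lambda^2d_2(\lambda)$ to $T_{1/K}$. For the others,
$\hs_j\ge(\sigma_j+\lambda_*)/K\ge\lambda$ by \eqref{e:cone}.

\emph{Case (b).} The nonzero $\hs_l$ are at least $c_1\mu$, so Lemma~\ref{l:ridge} with $\nu=\mu$
gives
\[
\chi(c_1\mu)d_2(\mu)+\sum_{\hs_l\ge2q\mu}\chi(\hs_l)\lesssim W\lesssim
\chi(2q\mu)d_2(\mu)+\sum_{\hs_l\ge2q\mu}\chi(\hs_l).
\]
(For $\mu=0$ the terms with $d_2$ vanish and the lemma is not needed.) If $\hs_l\ge2q\mu$, then
$\sigma_l\ge\mu$ and $\hs_l\le K(\sigma_l+\mu)$, so the right side is $\lesssim T_K$. If
$\sigma_j+\mu\ge4q^2\mu$, then $\hs_j\ge(\sigma_j+\mu)/(2q)\ge2q\mu$. Otherwise
$(\sigma_j+\mu)/K\le c_1\mu$. So the left side is at least $T_{1/K}$.
\end{proof}

\subsection{Control of the bias}

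Fix $\theta\in(0,1]$; for Theorem~\ref{t:up}, $\theta=1$. Split $\beta^*=\beta^0+\beta^1$, where
$\beta^0$ keeps the coordinates with $\sigma_j\le\theta\mu$. Put $w^k=\psi(\hS)\beta^k$ and
$U=\mu\|\beta^1\|_{(\Sigma+\mu)^{-1}}$. Then $\Phi\asymp\|\beta^0\|_\Sigma+U$, with constants
depending on $\theta$. By (F3), with probability at least $1-e^{-cN}$,
\begin{equation}\label{e:fixed}
\|\beta^0\|_{\hS}\le2\|\beta^0\|_\Sigma,\qquad\|\Sigma\beta^0\|_{\hS}\le2\theta\mu\|\beta^0\|_\Sigma .
\end{equation}
By \eqref{e:iso} and \eqref{e:phi},
$\|\varphi(\hS)\hS\beta^0\|_\Sigma\le\sqrt q\|\varphi(\hS)\hS\beta^0\|_{\hS+\mu}
\lesssim\|\beta^0\|_{\hS}$. Hence
\begin{equation}\label{e:up1}
\|w^0\|_\Sigma\lesssim\|\beta^0\|_\Sigma,\qquad
\|w\|_\Sigma^2\lesssim\Phi^2+\|w^1\|_{\hS+\mu}^2 .
\end{equation}

By \eqref{e:cake}, $\|w^1\|^2_{\hS+\mu}=\int_0^1\Gamma_\rho\,d\rho$ with
$\Gamma_\rho=\|\one_{I_\rho}(\hS)\beta^1\|_{\hS+\mu}^2$. Let $\cL(\psi)$ be the sum of the first and
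third terms of $\cB^2(\psi)$. It is linear and increasing in $\psi^2$, so
$\cL(\psi(k\cdot))=\int_0^1\cL(\one_{I_\rho}(k\cdot))\,d\rho$ for $k>0$. Note that
\begin{equation}\label{e:leak}
\frac1N\sum_{i>j}\frac{\sigma_i^2}{(\sigma_j+\lambda_*)^2}\le\frac{d_2(\lambda_*)}N\le1 .
\end{equation}
Let $I\ni0$ be an interval, $L=\{j:\sigma_j\in I\}$ and $H=L^c$. If $\sigma_j\ge\lambda_*$ on $H$,
then \eqref{e:leak} gives
\begin{equation}\label{e:layer}
\cL(\one_I)\asymp\|\beta_L^*\|_\Sigma^2+\frac{\Tr\Sigma_L^2}N\|\beta_H^*\|_{\Sigma^{-1}}^2 .
\end{equation}

For such a splitting, let $A=P_H\hS P_H$ and $B=P_L\hS P_H$, both acting on $V_H$, and let
$D_\nu=N^{-1}\sum_{j\in L}\sigma_j(\sigma_j+\nu)$. Let $\E_L$ denote expectation given the columns
$(\zeta_j)_{j\in H}$. Let $\Omega_H\supset\Omega$ be the event that \eqref{e:iso} holds for the
quadratic forms restricted to $V_H$; it depends only on these columns. If $v\in V_H$ is a function
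of them, then $\ip{Bv}{e_j}=\sqrt{\sigma_j}\ip{\zeta_j}{\X v}/N$ for $j\in L$. Independence gives,
for $u\ge1$,
\begin{equation}\label{e:B}
\E_L\|Bv\|_{\Sigma+\nu}^2=D_\nu\|v\|_A^2,\qquad
\big(\E_L\|Bv\|_{\Sigma+\nu}^{2u}\big)^{1/u}\lesssim uD_\nu\|v\|_A^2 .
\end{equation}
If $\sigma_j\ge K_0\mu$ on $H$, then \eqref{e:cone} shows that on $\Omega_H$
\begin{equation}\label{e:A}
\Sigma_H/\sqrt K\preceq A\preceq\sqrt K\,\Sigma_H .
\end{equation}

\begin{Lemma}\label{l:up}
For $\rho\in(0,1)$ and $u\ge1$,
$\|\Gamma_\rho\one_\Omega\|_{L^u}\lesssim u\big(\Phi^2+\cL(\one_{I_\rho}(\cdot/K))\big)$.
\end{Lemma}

\begin{proof}
Let $s=s_\rho$ and $\Pi=\one_{[0,s]}(\hS)$, and work on $\Omega$. If $s\le s_0$, then
$\Gamma_\rho\le(s+\mu)^2\|\beta^1\|^2_{(\hS+\mu)^{-1}}\lesssim U^2\lesssim\Phi^2$.

Otherwise let $L=\{j:\sigma_j<Ks\}$ and $H=L^c$, which is empty if $s=\infty$. First,
$\|\Pi\beta_L^1\|^2_{\hS+\mu}\le q\|\beta^1_L\|^2_{\Sigma+\mu}\lesssim\|\beta_L^*\|_\Sigma^2$. Next,
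$A\succeq\sqrt Ks$ by \eqref{e:A}. For $v\in V_H$ we have $\hS v=Av+Bv$, hence
$\Pi v=\hS\Pi A^{-1}v-\Pi BA^{-1}v$. As $\|\hS\Pi\|_{\rm op}\le s$, iterating gives
\[
\Pi\beta_H^*=-\sum_{m\ge0}\hS^m\Pi BA^{-m-1}\beta_H^*,\qquad
\|\Pi\beta_H^*\|_{\hS+\mu}\le\sqrt q\sum_{m\ge0}s^m\|BA^{-m-1}\beta_H^*\|_{\Sigma+\mu}.
\]
On $\Omega_H$, $s^m\|A^{-m-1}\beta_H^*\|_A\lesssim K^{-m/2}\|\beta_H^*\|_{\Sigma^{-1}}$. So
\eqref{e:B} bounds the $L^u$ norm of $\one_\Omega\|\Pi\beta^*_H\|^2_{\hS+\mu}$ by
$CuD_\mu\|\beta_H^*\|_{\Sigma^{-1}}^2$. Finally, $d_1(\mu)\le N$ gives
$D_\mu\le2\Tr\Sigma_L^2/N+2\mu^2$, and $\mu\|\beta_H^*\|_{\Sigma^{-1}}\le2\Phi$. We conclude by
\eqref{e:layer}, since $\one_{[0,Ks)}\le\one_{I_\rho}(\cdot/K)$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{t:up}}
Integrate Lemma~\ref{l:up} over $\rho$ with Minkowski's inequality and apply Markov's inequality.
With \eqref{e:up1} and \eqref{e:Phi}, this gives $\|w\|_\Sigma\lesssim\sqrt u\,\cB(\psi(\cdot/K))$
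with probability at least $1-e^{-u}-e^{-cN}$. By Gaussian concentration, the noise term in
\eqref{e:dec} has $\Sigma$-norm $\lesssim\sigma_\xi\sqrt{uW/N}$ with probability at least
$1-e^{-u}$. Proposition~\ref{p:var} finishes the proof.\qed

\section{Proof of the lower bound in Theorem~\ref{t:low}}

It suffices to reach probability $1-O(\eta)$ for small $\eta$. Terms $e^{-cN}$ are absorbed by
enlarging $N_0$.

\subsection{A lower bound for one layer}

\begin{Lemma}\label{l:low}
Let $s\ge s_0$, $s>0$, $\mu\le\nu\le s/K$, $L=\{j:\sigma_j\le s/K\}$ and $H=L^c$. For each fixed
$v\in\R^p$, with probability at least $1-O(\eta)$,
\[
\|\one_{[0,s)}(\hS)v\|_{\hS+\nu}^2\gtrsim\|v_L\|_{\Sigma+\nu}^2+D_\nu\|v_H\|_{\Sigma^{-1}}^2 .
\]
\end{Lemma}

\begin{proof}
For $s=\infty$ this follows from \eqref{e:iso}. Otherwise rescale so that $s=1$, and write
$|\cdot|_\nu=\|\cdot\|_{\Sigma+\nu}$, also for complex vectors. Let $f(x)=h(1/(1+x))$. Since
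$0\le f\le\one_{[0,1)}$, on $\Omega$ the left side is at least $q^{-1}|P_Lf(\hS)v|_\nu^2$. For
$j\in L$ and $x\ge0$, the definition of $a_K$ gives
\begin{equation}\label{e:f}
f(\sigma_j)\ge a_K,\qquad
-f[\sigma_j,x]=\frac{h[(1+\sigma_j)^{-1},(1+x)^{-1}]}{(1+\sigma_j)(1+x)}\ge\frac{a_K}{1+x}.
\end{equation}
Put $\hat R=(\hS+1)^{-1}$, $R=(A\oplus\Sigma_L+1)^{-1}$ and $T=\|Rv_H\|_A$. On $\Omega_H$,
\eqref{e:A} gives $A\succeq K^{-3/2}$ and $T\asymp\|v_H\|_{\Sigma^{-1}}$. So it is enough to show
$|P_Lf(\hS)v|_\nu\gtrsim S$, where $S^2=|v_L|_\nu^2+D_\nu T^2$.

\emph{Step 1: linearization.} For $g\in V_L$ we have $(\hat R-R)g=-\hat R(\hS-\Sigma)Rg$. We have
$\Sigma+\nu\preceq2/K$ on $V_L$ and, on $\Omega$,
\[
\hat R^2\preceq q(\Sigma+\nu)^{-1},\qquad
\|(\Sigma+\nu)^{-1/2}(\hS-\Sigma)(\Sigma+\nu)^{-1/2}\|_{\rm op}\le q-1 .
\]
Hence $|P_Le^{\ii y\hat R}(\hat R-R)g|_\nu\le\omega|g|_\nu$ for all real $y$. Duhamel's formula
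\begin{equation}\label{e:duh}
e^{\ii y\hat R}-e^{\ii yR}=\ii\int_0^ye^{\ii(y-z)\hat R}(\hat R-R)e^{\ii zR}\,dz
\end{equation}
then yields, for $g\in V_L$,
\begin{equation}\label{e:swap}
|P_L(e^{\ii y\hat R}-e^{\ii yR})g|_\nu\le\omega|y|\,|g|_\nu,\qquad
|P_L(e^{\ii y\hat R}\hat R-e^{\ii yR}R)g|_\nu\le\omega(1+|y|)|g|_\nu .
\end{equation}
Write $h(x)=\int\hat h(y)e^{\ii yx}dy$, and let $m(z)=\int_{|y|\ge|z|}(1+|y|)|\hat h(y)|dy$, a
rapidly decreasing function. On $V_H$ we have $\hat R-R=-\hat RBR$. So \eqref{e:duh} gives
\[
P_Lf(\hS)v_H=-\ii\int\hat h(y)\int_0^yP_Le^{\ii(y-z)\hat R}\hat R\,g_z\,dz\,dy,\qquad
g_z=BRe^{\ii zR}v_H\in V_L .
\]
Replace $\hat R$ by $R$ in this integral, and use
\begin{equation}\label{e:rep}
f[\sigma_j,A]v_H=-\ii\int\hat h(y)\int_0^y
\frac{e^{\ii(y-z)/(1+\sigma_j)}}{1+\sigma_j}\,Re^{\ii zR}v_H\,dz\,dy .
\end{equation}
Also replace $P_Lf(\hS)v_L$ by $f(\Sigma)v_L$. The result is the vector $Y\in V_L$ with coordinates
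\[
Y_j=f(\sigma_j)v_j+\frac{\sqrt{\sigma_j}}N\ip{\zeta_j}{b^j},\qquad b^j=\X f[\sigma_j,A]v_H .
\]
By \eqref{e:swap}, $|P_Lf(\hS)v-Y|_\nu\le\omega\big(C'|v_L|_\nu+\int m(z)|g_z|_\nu dz\big)$, where
$C'$ denotes an absolute constant. By \eqref{e:B}, $\E_L|g_z|_\nu^2=D_\nu T^2$. Markov's inequality
shows that, outside a subset of $\Omega$ of probability $\eta$,
\begin{equation}\label{e:err}
|P_Lf(\hS)v-Y|_\nu\le C'\omega S/\eta .
\end{equation}

\emph{Step 2: the vectors $b^j$ are delocalized.} We may assume $v_H\ne0$. Fix $n$, and let
$x=P_HX_n$ and $R_n=(A-x\otimes x/N+1)^{-1}$. On $V_H$,
\[
R-R_n=-\frac1NRxx^\top R_n,\qquad x^\top R=\frac{x^\top R_n}{1+x^\top R_nx/N},\qquad
x^\top R^2x\le x^\top Rx\le N .
\]
Duhamel's formula for the pair $(R,R_n)$ therefore gives
\[
|x^\top Re^{\ii zR}v_H|\le|\pi_n(z)|+\int_{|z'|\le|z|}|\pi_n(z')|\,dz',\qquad
\pi_n(z)=x^\top R_ne^{\ii zR_n}v_H .
\]
The vector $x$ is independent of $R_n$. The second condition in \eqref{e:iso}, restricted to $V_H$,
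depends only on $R_n$ and implies $\|R_ne^{\ii zR_n}v_H\|_\Sigma\lesssim\|v_H\|_{\Sigma^{-1}}$. Thus
$\|\pi_n(z)\one_{\Omega_H}\|_{L^3}\lesssim\|v_H\|_{\Sigma^{-1}}$. By \eqref{e:rep},
$\max_j|b_n^j|\le\int m(z)|x^\top Re^{\ii zR}v_H|dz$, and so
$\E\,\one_{\Omega_H}\max_j\|b^j\|_3^3\lesssim N\|v_H\|_{\Sigma^{-1}}^3$. On the other hand,
\eqref{e:f} gives $\|b^j\|_2^2\ge a_K^2NT^2$. So, outside a subset of $\Omega_H$ of probability
$\eta$, we have $\max_j\|b^j\|_3^3/\|b^j\|_2^3\lesssim N^{-1/2}$.

\emph{Step 3: small ball estimate.} Condition on columns $(\zeta_j)_{j\in H}$ for which the last
bound holds. By \eqref{e:f}, $\E_LY_j^2\ge a_K^2(v_j^2+\sigma_jT^2/N)$. By (F5), for $N\ge N_0$, each
event $\{Y_j^2<\eta^2\E_LY_j^2\}$ has conditional probability $O(\eta)$. Lemma~\ref{l:avg}, with
weights $\sigma_j+\nu$, gives $|Y|_\nu\ge a_K\eta S/2$ with probability $1-O(\eta)$. If $c_2$ in
\eqref{e:const} is small enough, the error \eqref{e:err} is at most $a_K\eta S/4$.
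\end{proof}

\subsection{A lower bound for the floor}

\begin{Lemma}\label{l:floor}
Suppose $\mu>0$. Let $\Pi=\one_{[0,\lambda)}(\hS)$ in case (a) and $\Pi=\one_{\{0\}}(\hS)$ in case
(b). For each fixed $v$, with probability at least $1-O(\eta)$,
$\|\Pi v\|_2^2\gtrsim\mu\|v\|^2_{(\Sigma+\mu)^{-1}}$.
\end{Lemma}

\begin{proof}
In case (a), apply Lemma~\ref{l:low} with $s=\lambda$ and $\nu=\lambda/K$. Then $L\supset J^c$, so
$D_\nu\ge\nu\mu/M$. Since $\|\Pi v\|^2_{\hS+\nu}\le2\lambda\|\Pi v\|_2^2$, we get
$\|\Pi v\|_2^2\gtrsim\|v_L\|_2^2+\mu\|v_H\|^2_{\Sigma^{-1}}$, which is enough.

In case (b), put $\tilde v=(\Sigma+\mu)^{-1/2}v$ and $\tilde X_n=(\Sigma+\mu)^{-1/2}X_n$. Let $Q_n$
project onto $\{\tilde X_1,\dots,\tilde X_n\}^\perp$. As $\|\Pi v\|_2$ is the distance from $v$ to
the span of the $X_n$, we have $\|\Pi v\|_2^2\ge\mu\|Q_N\tilde v\|_2^2$. The Gram matrix of the
$\tilde X_n$ is $\sum_j\tau_j\zeta_j\otimes\zeta_j$, so $\|Q_{n-1}\tilde X_n\|_2^2\ge c_1N$ on
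$\Omega$. Let $g_n=\ip{\tilde X_n}{Q_{n-1}\tilde v}/\|Q_{n-1}\tilde v\|_2$, with $0/0=0$. Given the
previous rows, $g_n$ is sub-Gaussian with variance at most $1$, and
\[
\|Q_n\tilde v\|_2^2=\|Q_{n-1}\tilde v\|_2^2\big(1-g_n^2/\|Q_{n-1}\tilde X_n\|_2^2\big).
\]
With probability $1-O(\eta)$, $\max_ng_n^2\le c_1N/2$ and $\sum_ng_n^2\le N/\eta$. Then
$\|Q_N\tilde v\|_2^2\ge e^{-2/(c_1\eta)}\|\tilde v\|_2^2$.
\end{proof}

\subsection{The bias is additive over layers}

\begin{Proposition}\label{p:reduce}
There is a constant $\theta\in(0,1]$ such that, with probability at least $1-O(\eta)$,
simultaneously for all $\psi$ satisfying Assumption~\ref{a:filter} with the given $(t,C_1)$,
\[
\|\psi(\hS)\beta^*\|_\Sigma^2\asymp\Phi^2+\|\psi(\hS)\beta^1\|^2_{\hS+\mu}.
\]
\end{Proposition}

\begin{proof}
The upper bound is \eqref{e:up1}, and the case $\mu=0$ follows from \eqref{e:iso}. Let $\mu>0$. Work
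on the intersection of $\Omega$, \eqref{e:fixed} and the event of Lemma~\ref{l:floor} for
$v=\beta^1$. None of these events depends on $\psi$. Until $\theta$ is chosen, $c$ and $C$ do not
depend on it.

We have $\psi(\hS)\succeq\Pi/C_1$ and $\mu\|\beta^1\|_{\Sigma^{-1}}\le\sqrt{2/\theta}\,U$. Hence
\begin{equation}\label{e:dual}
cU^2\le\mu\ip{w^1}{\beta^1}\le\sqrt{2/\theta}\,U\|w^1\|_\Sigma .
\end{equation}
Together with \eqref{e:up1}, this gives
\begin{equation}\label{e:one}
\|w\|_\Sigma\ge c\sqrt\theta\,U-C\|\beta^0\|_\Sigma .
\end{equation}
Next, $\ip w{\Sigma\beta^0}=\|\beta^0\|_\Sigma^2-\ip{\varphi(\hS)\beta^*}{\hS\Sigma\beta^0}$. By
\eqref{e:phi}, \eqref{e:iso} and \eqref{e:fixed},
\[
\|\varphi(\hS)\beta^*\|_{\hS}\le C\mu^{-1}\|\beta^0\|_{\hS}+C\|\beta^1\|_{(\hS+\mu)^{-1}}
\le C\mu^{-1}(\|\beta^0\|_\Sigma+U).
\]
The second bound in \eqref{e:fixed} and Cauchy--Schwarz now give
\begin{equation}\label{e:two}
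\|w\|_\Sigma\ge(1-C\theta)\|\beta^0\|_\Sigma-C\theta U .
\end{equation}
Fix $\theta$ small. Since $\theta\ll\sqrt\theta$, adding a large multiple of \eqref{e:two} to
\eqref{e:one} yields $U+\|\beta^0\|_\Sigma\lesssim\|w\|_\Sigma$. Thus $\Phi\lesssim\|w\|_\Sigma$,
and $\|w^1\|_\Sigma\lesssim\|w\|_\Sigma$ by \eqref{e:up1}. Finally, $\psi^2\le\psi$ and
\eqref{e:dual} give $\mu\|w^1\|_2^2\le\mu\ip{w^1}{\beta^1}\lesssim\|w\|_\Sigma^2$. Therefore
$\|w^1\|_{\hS+\mu}\le\sqrt q\|w^1\|_{\Sigma+\mu}\lesssim\|w\|_\Sigma$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{t:low}}
Fix $\rho$, and let $s=s_\rho$ and $L=\{j:\sigma_j\le s/K\}$. Note that $\one_{[0,s)}\le\one_{I_\rho}$
and $\one_{I_\rho}(K\cdot)\le\one_{[0,s/K]}$. We claim that, with probability $1-O(\eta)$,
\begin{equation}\label{e:each}
\Phi^2+\Gamma_\rho\gtrsim\cL(\one_{[0,s/K]}).
\end{equation}
If $s>s_0$, this follows from \eqref{e:layer} and Lemma~\ref{l:low} with $v=\beta^1$ and $\nu=\mu$,
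because $\|\beta^0\|_\Sigma\lesssim\Phi$. If $s\le s_0$, the right side is $\lesssim\Phi^2$. Indeed,
an index with $\sigma_j\le K_0\mu$ contributes at most $2\sigma_j\beta_j^2$ by \eqref{e:leak}. Any
other index contributes at most $\beta_j^2\Tr\Sigma_L^2/(N\sigma_j)\lesssim\mu^2\beta_j^2/\sigma_j$,
because $d_1(\mu)\le N$.

Integrate \eqref{e:each} over $\rho$ using Lemma~\ref{l:avg}. With Proposition~\ref{p:reduce} and
\eqref{e:Phi}, we obtain $\|w\|_\Sigma\gtrsim\cB(\psi(K\cdot))$ with probability $1-O(\eta)$. Given
$\X$, the vector $\Sigma^{1/2}(\hat\beta-\beta^*)$ is Gaussian. Apply (F5) to its coordinates and
then Lemma~\ref{l:avg}. This gives $\|\hat\beta-\beta^*\|_\Sigma^2\ge\eta^2\mathcal R(\psi)/2$ with
probability $1-O(\eta)$. We conclude by \eqref{e:dec} and Proposition~\ref{p:var}.\qed

\section{Proof of Theorem~\ref{t:dep}}

Rescale so that $t=1$. Let $J=\{j:\sigma_j>1\}$ and $\mu=M\Tr\Sigma_{J^c}/N$, with $M$ from
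Lemma~\ref{l:iso}(ii) for $q=2$; that part of the lemma does not use independence. With
$c_0=1/(2M)$ we have $\mu\le1$ and $d_1(\mu)\le2N/M$. So \eqref{e:iso} holds with probability at
least $1-e^{-cN}$.

Extend $F$ to a compactly supported $C^2$ function; then $\int|y\hat F(y)|dy\lesssim1$. Put
$\hat R=(\hS+1)^{-1}$, $R=(\Sigma+1)^{-1}$ and $g^z=(\hS-\Sigma)Re^{\ii zR}\beta^*$. By
\eqref{e:duh},
\[
(\psi(\hS)-\psi(\Sigma))\beta^*=-\ii\int\hat F(y)\int_0^ye^{\ii(y-z)\hat R}\hat Rg^z\,dz\,dy .
\]
The operator $e^{\ii y\hat R}$ preserves $\|\cdot\|_{\hS+\mu}$. So, under \eqref{e:iso},
\[
\|e^{\ii y\hat R}\hat Rg\|_\Sigma\le\sqrt2\|\hat Rg\|_{\hS+\mu}
\le2\big(\|g_{J^c}\|_{\Sigma+\mu}+\|g_J\|_{\Sigma^{-1}}\big).
\]
Each coordinate $g_j^z$ is an average of $N$ independent centered sub-exponential variables.
Bernstein's inequality gives $\|g^z_j\|_{L^{2u}}\lesssim\sqrt{u\sigma_j/N}\,\|R\beta^*\|_\Sigma$ for
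$u\le N$. Therefore, on the event \eqref{e:iso}, the $L^{2u}$ norm of
$\|(\psi(\hS)-\psi(\Sigma))\beta^*\|_\Sigma$ is at most
\[
C\sqrt u\,\|R\beta^*\|_\Sigma\Big(\frac{|J|+\Tr\Sigma_{J^c}^2+\mu\Tr\Sigma_{J^c}}N\Big)^{1/2}
\lesssim\sqrt u\,\|R\beta^*\|_\Sigma\big(\lambda_*+\sqrt{d_2(1)/N}\big),
\]
where we used \eqref{e:trace}. For the noise, $|\varphi(x)|\le C_1/(1+x)$ gives
$W\le C_1^2W_1\lesssim d_2(1)$ by the upper bound in Lemma~\ref{l:ridge}, which does not use
independence either. Markov's inequality and Gaussian concentration finish the proof.\qed

\section{Auxiliary results}\label{s:aux}

We use the following standard facts. Only sub-Gaussianity of $X$ is needed in (F1) and (F3).
\begin{itemize}
\item[(F1)] \cite[Theorem~5.5]{Dirksen}, as applied in \cite[Lemma~1]{LLS}. For $\nu\ge0$, $u\ge1$
and $\delta=(d_1(\nu)+u)/N$, with probability at least $1-e^{-u}$,
$\|(\Sigma+\nu)^{-1/2}(\hS-\Sigma)(\Sigma+\nu)^{-1/2}\|_{\rm op}\le C(\sqrt\delta+\delta)$.
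\item[(F2)] \cite[Theorem~1.2]{LR}. Consider an $n\times m$ matrix with independent centered entries
of variance one and sub-Gaussian norm at most $\kappa$, with $m\le(1-\gamma)n$ and $n$ large. Its
smallest singular value is at least $c\sqrt n$ with probability at least $1-e^{-cn}$, where
$c=c(\kappa,\gamma)$.
\item[(F3)] (Bernstein.) For a fixed $S\succeq0$, $\Tr(S\hS)\le2\Tr(S\Sigma)$ with probability at
least $1-e^{-cN}$.
\item[(F4)] (Hanson--Wright \cite{RV}; Bernstein and a net \cite{BLLT}.) For a fixed projection
$\Pi$ of rank $k$, $k/2\le\|\Pi\zeta_j\|_2^2\le2k$ with probability at least $1-2e^{-ck}$. For fixed
$a_j\ge0$, with probability at least $1-2e^{-N}$,
$\|\sum_ja_j(\zeta_j\otimes\zeta_j-I_N)\|_{\rm op}\le C\big(N\max_ja_j+(N\sum_ja_j^2)^{1/2}\big)$.
\item[(F5)] A real Gaussian variable $Y$, with any mean, satisfies
$\PP(Y^2<\eta^2\E Y^2)=O(\eta)$. By the Berry--Esseen theorem, the same holds for
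$Y=a+\ip{\zeta_j}b$, up to an additional term $C\kappa^3\|b\|_3^3/\|b\|_2^3$.
\end{itemize}

The next observation is used in the same way in \cite{BLLT}.

\begin{Lemma}\label{l:avg}
Let $Y_\rho\ge0$ be random and $m_\rho\ge0$ deterministic and integrable, indexed by a measure
space. If $\PP(Y_\rho<m_\rho)\le\eta$ for all $\rho$, then
$\PP(\int Y_\rho<\frac12\int m_\rho)\le2\eta$.
\end{Lemma}

\begin{proof}
On the last event, $\int m_\rho\one\{Y_\rho<m_\rho\}>\frac12\int m_\rho$. Apply Markov's inequality.
\end{proof}

\subsection{Proof of Lemma~\ref{l:iso}}
Part (ii) and the upper bound in \eqref{e:iso} follow from (F1) with $u=cN$, applied also to the $N$
subsamples of size $N-1$.

For the lower bound in (i), let $H=\{j:\sigma_j>4\mu/\gamma\}$ and $L=H^c$. By \eqref{e:count},
$|H|\le(1-\gamma/2)N$. By (F2) and the upper bound, for all $v$,
\[
\|v_H\|_\Sigma\lesssim\|v_H\|_{\hS}\le\|v\|_{\hS}+\|v_L\|_{\hS}
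\lesssim\|v\|_{\hS}+\|v_L\|_{\Sigma+\mu}\lesssim\|v\|_{\hS}+\sqrt\mu\|v\|_2 .
\]
Hence $\|v\|_{\Sigma+\mu}\lesssim\|v\|_{\hS+\mu}$. The same argument applies after deleting one row,
and we take a union bound.

Now let $\mu=\lambda_*>0$, so that $\sum_j\tau_j=N$ and $\sum_j\tau_j^2\le(1-\gamma)N$. Let
$S=\{j:\tau_j\ge\varepsilon\}$. Suppose first that $\sum_{S^c}\tau_j\ge\gamma N/4$. Then (F4) gives
$\sum_{S^c}\tau_j\zeta_j\otimes\zeta_j\succeq(\gamma/4-C\sqrt\varepsilon)N\succeq\gamma N/8$ for
small $\varepsilon=\varepsilon(\kappa,\gamma)$. Otherwise, Cauchy--Schwarz gives
$|S|\ge(1-\gamma/4)^2N/(1-\gamma)\ge(1+\gamma/2)N$. Then (F2), applied to the matrix with rows
$(\zeta_j)_{j\in S}$, gives $\sum_S\tau_j\zeta_j\otimes\zeta_j\succeq c\varepsilon N$.\qed

\subsection{Proof of Lemma~\ref{l:ridge}}
Write $W_\nu=\sum_jW^j$ with $W^j=\sigma_j\ip{e_j}{\hS(\hS+\nu)^{-2}e_j}$. By \eqref{e:iso},
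$W^j\le q$. Also $\sum_{\sigma_j\le\nu}W^j\le\nu^{-2}\sum_{\sigma_j\le\nu}\sigma_j\ip{e_j}{\hS e_j}$.
With (F3), this gives $W_\nu\lesssim d_2(\nu)$.

For the lower bound we follow \cite{BLLT}. Let $G=\X\X^\top/N$ and
$G_j=G-\sigma_j\zeta_j\otimes\zeta_j/N$. By the Sherman--Morrison formula,
\[
W^j=\frac{\sigma_j^2}N\|(G+\nu)^{-1}\zeta_j\|_2^2
\ge\frac{\sigma_j^2}N\,\frac{\|(G_j+\nu)^{-1}\zeta_j\|_2^2}{(1+\sigma_j\|\zeta_j\|_2^2/(N\nu))^2}.
\]
On $\Omega$, by \eqref{e:count} with $\gamma/4$, at least $\gamma N/8$ eigenvalues of $G$ are at most
$C\nu$. The same is then true of $G_j\preceq G$. The matrix $G_j$ is independent of $\zeta_j$. Apply
(F4) to the identity and to the projection onto its $\lceil\gamma N/8\rceil$ lowest eigenvectors.
This gives $W^j\gtrsim\sigma_j^2/(\sigma_j+\nu)^2$ with probability at least $1-e^{-cN}$.
Lemma~\ref{l:avg} concludes.\qed

\subsection{Proof of Corollaries~\ref{c:order} and~\ref{c:sat}}
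In Corollary~\ref{c:order}, the biases are compared by Proposition~\ref{p:reduce}, whose right side
is increasing in $\psi^2$. The variances are compared directly, since $W$ is linear and increasing
in $(1-\psi)^2$. For the last claim, take $\Lambda=C_1$.

In Corollary~\ref{c:sat}, we have $\lambda_*\asymp N^{-\alpha}$ and
$N-d_2(\lambda_*)=\sum_j\tau_j(1-\tau_j)\gtrsim N$. So \eqref{G} holds with $t=\infty$. Put
\[ E(k)=k^{-\alpha s}+k^{1-2\alpha}/N+\sigma_\xi^2k/N . \]
Balancing the last term against each of the first two gives $\min_{1\le k\le N}E(k)\asymp\Delta$.

Given $\psi$, let $x_0=\sup\{x:\psi(x)\ge1/2\}$, and let $k$ be the point of $[1,N]$ nearest to
$x_0^{-1/\alpha}$. If $k\le cN$, then $\psi(K\sigma_i)\ge1/2$ for $i\ge Ck$. The population bias and
the leakage from $j=1$ then give $\cB^2(\psi(K\cdot))\gtrsim k^{-\alpha s}+k^{1-2\alpha}/N$. If
$k>cN$, the floor gives the same bound. If $k\ge C$, the indices $j\le k/C$ give
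$\cV^2(\psi(\cdot/K))\gtrsim\sigma_\xi^2k/N$. If $k<C$, the bias is already $\gtrsim1$. Hence
$(r_K^-)^2\gtrsim E(k)$.

For gradient flow at time $k^\alpha$, the population bias is $\lesssim k^{-\alpha s}$ and the
variance is $\lesssim\sigma_\xi^2k/N$. Since $s>2$, we have $\sum_j\beta_j^2/\sigma_j\lesssim1$, so
the floor and the leakage are $\lesssim k^{1-2\alpha}/N$. Hence $(r_K^+)^2\lesssim E(k)$.\qed

\subsection{Proof of Proposition~\ref{p:sharp}}
1. With $\sigma_1=\beta_1=1$, the error is $\exp(-t\chi_N^2/N)$. If $t/\sqrt N\to\infty$, the
probability that it lies in $[a,Ca]$ tends to $0$ uniformly in $a$.

2. Take $\|\beta^*\|_2=1$. Here $\lambda_*=0$ and $(r_K^+)^2\le2e^{-2t/K}$. By rotation invariance
and the Marchenko--Pastur theorem, the squared error converges in probability to
$\frac1{2\pi}\int_0^4e^{-2tx}\sqrt{(4-x)/x}\,dx$. This is of order $t^{-1/2}$ for large $t$.

3. Let $\Sigma=\operatorname{diag}(1,1/4)$, $\beta^*=e_1$ and $\psi=\one_{[0,1/2)}$. For Gaussian
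design, Theorems~\ref{t:up} and~\ref{t:low} with $K=3/2$ give an error of order $N^{-1/2}$. Now let
$X=\sqrt2\,(\delta g_1,(1-\delta)g_2/2)$, with $g_1,g_2$ standard Gaussian and $\delta$ a fair
Bernoulli variable, all independent. Then $\hS$ is diagonal, and the error vanishes as soon as
$\hS_{11}\ge1/2$, which has probability tending to one.\qed

\begin{thebibliography}{99}\small
\bibitem{AP} A.~Aleksandrov, V.~Peller. Operator Lipschitz functions. \emph{Russian Math. Surveys}
71, 2016.
\bibitem{BLLT} P.~Bartlett, P.~Long, G.~Lugosi, A.~Tsigler. Benign overfitting in linear regression.
\emph{PNAS} 117, 2020.
\bibitem{Bhatia} R.~Bhatia. \emph{Matrix Analysis}. Springer, 1997.
\bibitem{Cheng} C.~Cheng. Dimension-free spectral laws and the risk of spectral filters.
arXiv:2611.21254.
\bibitem{CM} C.~Cheng, A.~Montanari. Dimension free ridge regression. \emph{Ann. Statist.} 52, 2024.
\bibitem{Dirksen} S.~Dirksen. Tail bounds via generic chaining. \emph{Electron. J. Probab.} 20, 2015.
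\bibitem{GLS} G.~Gavrilopoulos, G.~Lecu\'e, Z.~Shang. A geometrical analysis of kernel ridge
regression and its applications. \emph{Ann. Statist.}, 2025.
\bibitem{HW} L.~Hucker, M.~Wahl. A note on the prediction error of principal component regression in
high dimensions. \emph{Theory Probab. Math. Statist.} 109, 2023.
\bibitem{KFBLW} J.~Kim, H.~Fu, P.~Bartlett, J.~D.~Lee, J.~Wu. Principal component regression
dominates all monotone spectral filters for linear regression. arXiv:2609.39440.
\bibitem{LLS} G.~Lecu\'e, Z.~Li, Z.~Shang. Sharp convergence rates for spectral methods via the
feature space decomposition method. arXiv:2512.14473.
\bibitem{LGSL} Y.~Li, W.~Gan, Z.~Shi, Q.~Lin. Generalization error curves for analytic spectral
algorithms under power-law decay. arXiv:2401.01599.
\bibitem{LR} A.~Litvak, O.~Rivasplata. Smallest singular value of sparse random matrices.
\emph{Studia Math.} 212, 2012. arXiv:1106.0938.
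\bibitem{RV} M.~Rudelson, R.~Vershynin. Hanson--Wright inequality and sub-gaussian concentration.
\emph{Electron. Commun. Probab.} 18, 2013.
\bibitem{TB} A.~Tsigler, P.~Bartlett. Benign overfitting in ridge regression. \emph{J. Mach. Learn.
Res.} 24, 2023.
\bibitem{VPY} M.~Velikanov, M.~Panov, D.~Yarotsky. Generalization error of spectral algorithms.
arXiv:2403.11696.
\bibitem{WBKLY} J.~Wu, P.~Bartlett, S.~Kakade, J.~D.~Lee, B.~Yu. Risk comparisons in linear
regression: implicit regularization dominates explicit regularization. arXiv:2509.17251.
\end{thebibliography}
\end{document}
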